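# Faithful Readout of Hidden Fermi-Hubbard Correlations via Shaped Interaction Ramps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to convert the nonlocal pairs of an attractive Hubbard gas into doublons while preserving their spatial order. For a cold, spin-balanced gas, we prove that a pulse of the interaction alone does this to any prescribed order in $t/U$. With unpaired atoms present, fast ramps face sharp limits: the imaging error is at best of third order if the attraction only grows, and of fourth order otherwise. An explicit two-step ramp, which first weakens the attraction, attains the fourth order. A single staggered phase imprint lifts the limit and gives all orders for arbitrary states. The error bounds are independent of system size and carry over to the doped repulsive model.

---

Pairing and charge order in the attractive Hubbard model can be imaged atom by atom [1,2]. The images, however, record atoms rather than pairs. Tunneling spreads each pair over several sites, so a bound pair may appear as two singly occupied sites (singlons), and the arrangement of the pairs is partly hidden.

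Oreg *et al.* [3] recently uncovered this arrangement by sweeping the attraction to a Feshbach resonance before imaging, which enhanced the charge-density-wave (CDW) signal. The sweep has to contract the pairs without rearranging them, and its duration was calibrated empirically. In the repulsive model, Kale *et al.* [4] showed that a lattice ramp approximates the Schrieffer-Wolff rotation [5,6] to first order in $t/U$, and tested this on small clusters and in experiment. The excitations left by a sudden quench were computed in Ref. [7]. None of these works bounds the error of the imaged correlations. That error matters most in spin-imbalanced or doped gases, where mobile carriers keep moving during the ramp.

In this work, we determine how faithful the readout can be made (Table I). We give explicit ramps with error bounds, prove that two of them have the optimal order, and construct an echo that is faithful to any order. All results are analytical and are proved in the Supplementary Information.

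We consider any finite region of the square lattice, with initial attraction $U_0$. Energies are in units of $U_0$, times are in units of $\hbar/U_0$, and $\epsilon=t/U_0$. The Hamiltonian is

$$H=\epsilon\,(T_0+T_++T_-)-D,\qquad D=\sum_i n_{i\uparrow}n_{i\downarrow},\tag{1}$$

where $T_m$ is the part of the nearest-neighbor hopping that changes the doublon number $D$ by $m$. The ideal conversion of pairs into doublons is the Schrieffer-Wolff rotation $e^S$. In the standard convention, $S=\epsilon(T_--T_+)+\dots$ is the unique series of nested commutators with no $D$-conserving part for which $e^SHe^{-S}=h-D$ and $[h,D]=0$. Here

$$h=\epsilon T_0-\epsilon^2K+\epsilon^3Q+\dots,\qquad K=[T_+,T_-],\qquad Q=\tfrac12\big([[T_+,T_0],T_-]+\text{h.c.}\big).\tag{2}$$

The term $T_0$ moves unpaired atoms, while $K$ contains pair hopping and the repulsion between pairs.

A *snapshot observable* $O$ is a real function of the occupations of $\ell$ sites, which may be arbitrarily far apart, with $\|O\|\le1$. The singlon density and the density correlators behind the CDW structure factor are examples. For an initial state $\rho$ and a pulse with propagator $W$, the readout error is

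$$\Delta=\mathrm{Tr}(W\rho W^\dagger O)-\langle O\rangle_*,\qquad \langle O\rangle_*=\mathrm{Tr}(e^S\rho e^{-S}O).\tag{3}$$

An *equilibrium state* is any $\rho$ that commutes with $H$ and is real in the Fock basis. This includes Gibbs states at every temperature, filling and polarization. The *paired gas* is the spin-balanced grand-canonical state at any filling, with $k_BT$ at most a fixed multiple of $t$. The constants in our upper bounds depend only on $\ell$, the pulse and that multiple.

**Table I. Accuracy of the readout.** Each step is listed as ($U/U_0$; duration). Here $r=1.083\ldots$ solves Eq. (S8), and $r'=(2+\sqrt5)/4$.

| Protocol | Steps | State | Error $\Delta$ |
|---|---|---|---|
| No ramp, or a generic ramp | | equilibrium | $O(\epsilon^2)$ |
| One step | $(2;\ \pi/2)$ | equilibrium | $O(\epsilon^3)$, optimal among monotone ramps |
| Two steps | $(1/r;\ \pi r)$, $(1/(r-\frac12);\ \pi(r-\frac12))$ | equilibrium | $O(\epsilon^4)$, optimal among all ramps |
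| Three steps | $(1/r';\ 2\pi r')$, $(4/3;\ 3\pi/4)$, $(4;\ \pi/4)$ | paired gas | $O(\epsilon^6)$ |
| Echo | | paired gas | $O(\epsilon^{n+1})$ for any $n$ |
| Echo with imprint | | arbitrary | $O(\epsilon^{n+1})$ for any $n$ |

A *ramp* is any time dependence of $U$ and of $t\ge0$, followed by a sudden freeze. After rescaling time, it replaces $D$ in Eq. (1) by $u(s)D$ for $0\le s\le\tau$, where $u$ is $U/t$ relative to its initial value. A ramp is *monotone* if $u$ starts from 1 and never decreases, like the ramps of Refs. [3,4].

We represent a ramp by the plane curve

$$z(s)=i+\int_0^s e^{-i\varphi(s')}\,ds',\qquad \dot\varphi=u,\quad\varphi(0)=0,\tag{4}$$

as is done for single-qubit pulses in Ref. [8]. The curve has unit speed and curvature $u$, and $\epsilon z$ is the nonlocal amplitude of a pair. In equilibrium, $z$ runs around the unit circle. For every snapshot observable in every equilibrium state,

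$$\Delta=|z(\tau)|^2\,\Delta_0+O(\epsilon^3),\tag{5}$$

where $\Delta_0=O(\epsilon^2)$ is the error without a ramp. Thus $|z(\tau)|^2$ is the fraction of the hidden signal that remains hidden, and a good ramp must end at the origin. Doubling $U$ for half a period achieves this, as in posicast control [9].

The next two orders describe how the gas rearranges. They involve

$$\Gamma=\frac12+\int_0^\tau(\tau-s)\,a(s)\,ds,\qquad I=\int_0^\tau(\tau-s)\,|z-i\dot z|^2\,ds,\tag{6}$$

where $a=1+\mathrm{Im}(\bar z\dot z)$ is the fractional drop of the pair-hopping rate below its equilibrium value. When $z(\tau)=0$, the third-order error is proportional to $\Gamma$. A monotone ramp can only slow the pairs relative to the unpaired atoms, so it has $\Gamma\ge1/2$. Weakening the attraction first can compensate for this.

**Result 1 (explicit ramps).** *In every equilibrium state, the one-step ramp of Table I has $\Delta=O(\epsilon^3)$ and the two-step ramp has $\Delta=O(\epsilon^4)$. In the paired gas, the three-step ramp has $\Delta=O(\epsilon^6)$.*

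These shapes need no calibration against filling or temperature. For $U_0=5.8\,t$ and a tunneling rate of 340 Hz, as in Ref. [3], the two-step ramp lasts 0.42 ms and reaches $10\,t$. The three-step ramp lasts 0.79 ms and reaches $23\,t$. The sweep of Ref. [3] lasts 1 ms, or about $12\,\hbar/U_0$, and reaches $37\,t$.

Further shaping cannot remove the fourth-order error. Once $\Gamma=0$, this error contains a term proportional to $I$. The integrand of $I$ vanishes only on the equilibrium circle, which the curve must leave to reach the origin.

**Result 2 (limits of ramps).** *Fix a lattice containing four consecutive sites in a row, and a maximal duration $\tau_{\max}$. There are $\beta,c>0$ such that the following holds for all small $\epsilon$, in the Gibbs state of two $\uparrow$ atoms and one $\downarrow$ atom at $k_BT=t/\beta$. Every ramp with $\tau\le\tau_{\max}$ has $|\Delta|\ge c\epsilon^4$ for some snapshot observable. Every such monotone ramp has $|\Delta|\ge c\epsilon^3$ for some snapshot observable.*

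This holds even if the ramp is tuned to that state and to $\epsilon$, and the first bound allows repulsive values of $U$.

The obstruction is that no ramp reverses the motion of an unpaired atom. A phase imprint of $\pi$ on one sublattice, $C=(-1)^{N_A}$, does reverse it, because it flips the sign of the tunneling [10,11]. Here $N_A$ counts the atoms on that sublattice. A doublon acquires the phase $2\pi$, so $C$ acts trivially on states without singlons. A paired gas can therefore be refocused without applying the imprint at all.

**Result 3 (all orders).** *For every $n$ there is a piecewise constant, bounded pulse $u(s)\ge0$ in two parts, independent of $\epsilon$ and of the lattice, with the following properties.*

*(a) In the paired gas, the pulse alone gives $\Delta=O(\epsilon^{n+1})$.*

*(b) With one imprint $C$ between the two parts, it gives $\Delta=O(\epsilon^{n+1})$ in every state, in or out of equilibrium.*

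The first part performs $e^S$, followed by an unwanted evolution that keeps pairs intact. The second part undoes that evolution. The construction draws on geometric control theory [12,13] and concatenated decoupling [14]. Floquet counterdiabatic driving [15] also builds a dressing transformation from the available couplings, but it modulates the whole Hamiltonian. Here the tunneling stays constant, and only the Feshbach field is needed in case (a).

In summary, interaction pulses can reveal the pair order of a cold, balanced Hubbard gas to any order in $t/U$. With unpaired atoms, the best fast ramp is of fourth order, and one phase imprint restores all orders. The particle-hole mapping [16] transfers these statements to the repulsive model, where the paired gas becomes the Mott insulator and spin imbalance becomes doping. They therefore apply to searches for stripes as well as for imbalanced pair order.

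The theorems are asymptotic in $t/U_0$. We have not evaluated their constants, so they do not certify a numerical accuracy at $U_0/t\approx6$. Result 2 concerns ramps of bounded duration in units of $\hbar/U_0$, with the standard convention for $S$. Result 3 holds for any convention built from nested commutators, but its proof gives no estimate of how the pulse length grows with $n$.

---

## Supplementary Information

### A. Local expansions and equilibrium states

All series are truncated at a fixed degree $\nu$, chosen at least twice as large as any order under discussion. By Lemma 1, raising $\nu$ changes $\langle O\rangle_*$ only by $O(\epsilon^{\nu+1})$. An operator is *local* if it acts on a bounded number of sites.

**Lemma 1.** *Let $W$ be a finite product of rotations $e^{i\theta D}$ and of unitary evolutions over bounded times. Let the generators be finite sums of nested commutators of the $T_m$, with degree $k\ge1$ carrying $\epsilon^k$. For local $A$,*

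$$W^\dagger AW=\sum_{k\le n}\epsilon^kA_k+O(\epsilon^{n+1})$$

*in norm, uniformly in the lattice. Each $A_k$ is uniformly bounded, acts within distance $k$ of the support of $A$, and depends only on the formal series of $W$ through degree $k$.*

*Proof.* A nested commutator of degree $k$ is a sum of fermion-even terms on connected sets of at most $k$ bonds, with bounded norm per site. Its commutator with an operator on $m$ sites is thus a sum of $O(m)$ bounded terms, each on at most $m+k$ sites. Iterate Duhamel's formula until every remainder carries $\epsilon^{n+1}$. The conjugations left in the remainders are unitary and preserve norms. The rotations $e^{i\theta D}$ preserve supports. ∎

Write $A^\sharp$ for the Taylor polynomial of degree $\nu$ of $e^{-S}Ae^S$. It is local. The definition of $S$ gives $[H,A^\sharp]=[h-D,A]^\sharp+O(\epsilon^{\nu+1})$.

**Lemma 2.** *In an equilibrium state, the following hold up to $O(\epsilon^{\nu+1})$ for local $A$.*

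*(i) $\langle A\rangle_*=0$ if $[D,A]=mA$ with $m\neq0$.*

*(ii) $\langle e^{ihs}Ae^{-ihs}\rangle_*=\langle A\rangle_*$ for bounded $s$.*

*(iii) $\langle A\rangle_*=0$ if $A$ is Hermitian and purely imaginary.*

*Proof.* From $\mathrm{Tr}\,\rho[H,A^\sharp]=0$ we get $\langle[h-D,A]\rangle_*=O(\epsilon^{\nu+1})$. In case (i) this reads $m\langle A\rangle_*=\langle[h,A]\rangle_*+O(\epsilon^{\nu+1})$. The operator $[h,A]$ is $\epsilon$ times a local operator with the same $m$, so iteration proves (i). Splitting a general $A$ according to $m$ now gives $\langle[h,A]\rangle_*=O(\epsilon^{\nu+1})$, and (ii) follows from Lemma 1. Statement (iii) holds because $\rho$ and $S$ are real. ∎

Let $P_X$ project onto states with no singlon in the region $X$.

**Lemma 3.** *In the paired gas, a local operator $A$ on $X$ with $P_XAP_X=0$ has $\langle A\rangle_*=O(\epsilon^{\nu/2})$.*

*Proof.* Let $p$ be the largest value of $\langle n_{i\sigma}(1-n_{i\bar\sigma})\rangle_*$, attained at $(i,\sigma)$. Then $\langle1-P_X\rangle_*\le2|X|p$. By the Cauchy-Schwarz inequality it suffices to show $p=O(\epsilon^\nu)$.

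Let $\mu$ be the chemical potential and $N$ the atom number. Set $f=c_{i\sigma}(1-n_{i\bar\sigma})$ if $\mu\le-\frac12$, and $f=c^\dagger_{i\bar\sigma}n_{i\sigma}$ otherwise. In both cases $f$ removes one singlon, $\langle f^\dagger f\rangle_*=p$, and $[-D-\mu N,f]=-gf$ with $g\ge\frac12$.

Since $h$ conserves the singlon number $N-2D$, the local operator $[h,f]$ also removes one singlon. It therefore annihilates states with no singlon on its support. Cauchy-Schwarz then gives $|\langle f^\dagger[h,f]\rangle_*|=O(\epsilon p)$.

Put $B=f^\sharp$ and $x=\mathrm{Tr}\,\rho B^\dagger B=p+O(\epsilon^{\nu+1})$. Then

$$E\equiv\mathrm{Tr}\,\rho B^\dagger[H-\mu N,B]=-gx+O(\epsilon p+\epsilon^{\nu+1}).$$

If $p\ge\epsilon^\nu$, this gives $E\le-x/3$ for small $\epsilon$. With $b=U_0/k_BT$, Jensen's inequality in the energy eigenbasis gives the energy-entropy bound [17]

$$\mathrm{Tr}\,\rho BB^\dagger\ge x\,e^{-bE/x}.$$

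The left side is at most 2, so $x\le2e^{-b/3}$. Hence $p\le\epsilon^\nu+3e^{-b/3}$ in all cases. This is $O(\epsilon^\nu)$, because $b$ is at least of order $1/\epsilon$. ∎

### B. Error of a general ramp

The propagator is $W=e^{i\varphi(\tau)D}W_I$, and the first factor commutes with $O$. The second is generated by

$$H_I=\epsilon\,(T_0+\dot zT_++\dot{\bar z}T_-).$$

Intervals with $t=0$ appear as jumps of $\varphi$. Only $|\dot z|=1$ is used below, so all estimates are uniform over ramps of bounded duration.

Define a series $\Sigma(s)$ with $\Sigma(0)=S$ and no $D$-conserving part by requiring that

$$h(s)=e^\Sigma H_Ie^{-\Sigma}+i(\partial_se^\Sigma)e^{-\Sigma}$$

commute with $D$. At each degree this fixes $\dot\Sigma$ in terms of lower degrees. For $u\equiv1$ the solution is $\Sigma=e^{-isD}Se^{isD}$, with $h(s)=h$. Writing the propagator of $h(s)$ as $e^\Omega e^{-ih\tau}$, we have

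$$W_I=e^{-\Sigma(\tau)}\,e^{\Omega}\,e^{-ih\tau}\,e^S.\tag{S1}$$

Let $\alpha$ and $\gamma$ denote $\mathrm{ad}_{T_0}=[T_0,\cdot\,]$ acting on $T_+$ and on $T_-$, respectively. Thus $\alpha^j\gamma^kK=[\mathrm{ad}_{T_0}^jT_+,\mathrm{ad}_{T_0}^kT_-]$. In this notation,

$$(\alpha+\gamma)K=[T_0,K],\qquad(\gamma-\alpha)K=2Q,\qquad(\alpha^2-\gamma^2)K=-2[T_0,Q].$$

The part of $\Sigma$ linear in $T_\pm$ is $FT_++GT_-$, where $\dot F=i\epsilon(\dot z-\alpha F)$ and $\dot G=i\epsilon(\dot{\bar z}-\gamma G)$. Hence

$$F=i\epsilon z+\epsilon^2\alpha w-i\epsilon^3\alpha^2v+\dots,\qquad G=i\epsilon\bar z+\epsilon^2\gamma\bar w-i\epsilon^3\gamma^2\bar v+\dots,\tag{S2}$$

with $\dot w=z$ and $\dot v=w$. The equilibrium solution $F=-\epsilon e^{-is}/(1-\epsilon\alpha)$ fixes $w(0)=-1$ and $v(0)=-i$.

The part of $h(s)$ with exactly one $T_+$ and one $T_-$ is $\frac\epsilon2(F\dot{\bar z}-G\dot z)K$. Explicitly, it is

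$$\Big\{\epsilon^2\,\mathrm{Im}(\bar z\dot z)+\frac{\epsilon^3}2\big[(\alpha-\gamma)\mathrm{Re}(w\dot{\bar z})+i(\alpha+\gamma)\mathrm{Im}(w\dot{\bar z})\big]+\frac{\epsilon^4}2\big[(\alpha^2+\gamma^2)\mathrm{Im}(v\dot{\bar z})-i(\alpha^2-\gamma^2)\mathrm{Re}(v\dot{\bar z})\big]+\dots\Big\}K.\tag{S3}$$

In equilibrium $\bar z\dot z=-i$, $w\dot{\bar z}=-1$ and $v\dot{\bar z}=-i$, which reproduces Eq. (2). The corresponding part of $\Omega$ is

$$-i\int_0^\tau e^{-i\epsilon(\alpha+\gamma)(\tau-s)}\,[h(s)-h]\,ds.$$

Through degree four, the only other term of $\Omega$ is a multiple of $[T_+,[T_-,K]]$. This matrix is real and symmetric, so it does not enter the real part of the anti-Hermitian matrix $\Omega$.

The imaginary part is $\mathrm{Im}\,\Omega=-\epsilon^2\mathcal AK+O(\epsilon^3)$, with $\mathcal A=\int_0^\tau a\,ds$. The real part is

$$\mathrm{Re}\,\Omega=\epsilon^3(\alpha+\gamma)K\int_0^\tau\!\big[\tfrac12\mathrm{Im}(w\dot{\bar z})-(\tau-s)a\big]ds-\frac{\epsilon^4}2(\alpha^2-\gamma^2)K\int_0^\tau\!\big[\mathrm{Re}(v\dot{\bar z})+(\tau-s)\big(\mathrm{Re}(w\dot{\bar z})+1\big)\big]ds+\dots$$

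Integration by parts gives, up to boundary terms of size $O(|z(\tau)|)$,

$$\int\mathrm{Im}(w\dot{\bar z})=-1,\qquad\int\mathrm{Re}(v\dot{\bar z})=\frac{3-|w(\tau)|^2}2,\qquad\int(\tau-s)\,\mathrm{Re}(w\dot{\bar z})=\frac{|w(\tau)|^2-1}2-\int(\tau-s)|z|^2.$$

The third-order integral therefore equals $-\Gamma$. The fourth-order integral equals $1-\int(\tau-s)(|z|^2-1)$, which is $2\Gamma-I$ by the identity $|z|^2-1=|z-i\dot z|^2-2a$. Thus

$$\mathrm{Re}\,\Omega=-\epsilon^3\Gamma\,[T_0,K]+\epsilon^4(2\Gamma-I)\,[T_0,Q]+O(\epsilon^3|z(\tau)|+\epsilon^5).\tag{S4}$$

Also $\Sigma(\tau)=L+O(\epsilon^3)$, where

$$L=i\epsilon(zT_++\bar zT_-)+\epsilon^2\big(w[T_0,T_+]+\bar w[T_0,T_-]\big)\Big|_{s=\tau}.\tag{S5}$$

Now insert Eq. (S1) into Eq. (3) and expand using Lemma 1. By Lemma 2, we may drop the factor $e^{-ih\tau}$, all terms linear in $\Sigma(\tau)$, and the term $[O,i\,\mathrm{Im}\,\Omega]$. What remains is

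$$\begin{aligned}\Delta={}&\tfrac12\langle[[O,L],L]\rangle_*-\epsilon^3\Gamma\langle[O,[T_0,K]]\rangle_*+\epsilon^4(2\Gamma-I)\langle[O,[T_0,Q]]\rangle_*\\&-\tfrac12\epsilon^4\mathcal A^2\langle[[O,K],K]\rangle_*+O(\epsilon^3|z(\tau)|+\epsilon^5).\end{aligned}\tag{S6}$$

By Lemma 2(i), the first term is $-\frac12\epsilon^2|z(\tau)|^2\langle[[O,T_+],T_-]+[[O,T_-],T_+]\rangle_*+O(\epsilon^3)$. Imaging without a ramp corresponds to $\tau=0$ and $z=i$. This proves Eq. (5).

### C. Explicit ramps (Result 1)

A step with $u=1/\varrho$ lasting $\pi\varrho$ traces a semicircle of radius $\varrho$. Consecutive semicircles have the form $z=iy\pm i\varrho e^{-i\theta}$ for $0\le\theta\le\pi$, with real $y$ and alternating signs, starting with the upper one. On each of them,

$$a=1-\varrho\mp y\cos\theta,\qquad\int z\,ds=i\pi\varrho y\pm2\varrho^2.\tag{S7}$$

*One step.* Here $(y,\varrho)=(\frac12,\frac12)$, so $z(\tau)=0$ and Eq. (S6) gives $\Delta=O(\epsilon^3)$.

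*Two steps.* The semicircles are $(1-r,r)$ and $(-r_2,r_2)$ with $r_2=r-\frac12$, so again $z(\tau)=0$. Equations (6) and (S7) give

$$\Gamma=\tfrac12+r^2(1-r)\big(\tfrac{\pi^2}2-2\big)+\pi^2r_2\,r(1-r)+r_2^2\big[\tfrac{\pi^2}2(1-r_2)-2r_2\big].$$

The condition $\Gamma=0$ becomes

$$r^2-\tfrac32r+\tfrac34-\tfrac{\pi^2}{16}\,(32r^3-52r^2+22r-3)=0.\tag{S8}$$

The left side is positive at $r=1$ and negative at $r=1.1$. At the root $r=1.083\ldots$ between them, Eq. (S6) gives $\Delta=O(\epsilon^4)$.

*Three steps.* The curve is a full circle $(1-r',r')$, followed by the semicircles $(\frac14,\frac34)$ and $(-\frac14,\frac14)$. It ends at $z=0$, and

$$w(\tau)=-1+2\pi i\,r'(1-r')+\big(\tfrac98+\tfrac{3\pi i}{16}\big)-\big(\tfrac18+\tfrac{\pi i}{16}\big)=0$$

for $r'=(2+\sqrt5)/4$. Hence $\Sigma(\tau)=O(\epsilon^3)$, and it contributes only $O(\epsilon^6)$ to $\Delta$.

Write $e^\Omega=e^{\Omega'}e^{i\mathcal Ah}$. By Lemma 2(ii), the last factor can be dropped. On any lattice, the series $\Omega'$ preserves the singlon-free subspace. Its restriction to that subspace has three properties:

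- Odd degrees vanish, because $CT_mC=-T_m$ while $C=1$ on the subspace.
- Degree two vanishes, by the choice of the factor $e^{i\mathcal Ah}$.
- Degree four is a combination of $T_+T_0^2T_-$, $(T_+T_-)^2$ and $T_+^2T_-^2$, since $T_0$ and $T_+$ annihilate the subspace. These matrices are real and symmetric, so the degree-four term is purely imaginary.

Apply this on the region $X$ of sites within distance five of the support of $O$. The coefficients $O_k$ of $e^{-\Omega'}Oe^{\Omega'}$ then satisfy $P_XO_kP_X=0$ for $k=1,2,3,5$, and $P_XO_4P_X$ is purely imaginary. Lemmas 2(iii) and 3 give $\Delta=O(\epsilon^6)$. ∎

### D. Limits of ramps (Result 2)

*Two inequalities.* For a monotone ramp, the center of curvature $m=z-i\dot z/u$ starts at 0 and obeys $dm=-i\dot z\,d(1/u)$. Hence $|m|\le1-1/u$ and $|z|\le1$, which is the Tait-Kneser nesting of osculating circles. It follows that $a\ge0$, so

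$$\Gamma\ge\tfrac12\quad\text{for monotone ramps}.\tag{S9}$$

For any ramp, unit speed gives $\tau\ge1-|z(\tau)|$ and $|z-i\dot z|\ge1-(\tau-s)-|z(\tau)|$. Therefore

$$I\ge\int_0^1x(1-x)^2\,dx-O(|z(\tau)|)=\tfrac1{12}-O(|z(\tau)|).\tag{S10}$$

*The test state.* With two $\uparrow$ atoms and one $\downarrow$ atom, $D$ is 0 or 1. Let $P$ project onto $D=1$. As $\epsilon\to0$, the state $e^S\rho e^{-S}$ tends to $Pe^{-\beta T_0}/Z$, with $Z$ the normalization. Label the four sites $0,1,2,3$, and set $|jk\rangle=c^\dagger_{k\uparrow}c^\dagger_{j\uparrow}c^\dagger_{j\downarrow}|\mathrm{vac}\rangle$, with the doublon at $j$ and the singlon at $k$. We need the matrix elements

$$\begin{gathered}\langle02|[T_0,[T_0,K]]|02\rangle=6,\qquad\langle03|[T_0,[T_0,K]]|03\rangle=0,\\\langle03|[K,[K,T_0^2]]|03\rangle=0,\qquad\langle03|[[T_0,Q],T_0^2]|03\rangle=-4.\end{gathered}\tag{S11}$$

It suffices to compute them on the four-site chain. To see this, give each bond its own amplitude, so that each element becomes a polynomial of degree four or six. If the nonzero bonds leave the doublon and the singlon disconnected, then $T_0$ acts only on the singlon, and $K$ and $Q$ act only on the doublon. The element then vanishes, so every monomial must connect the two sites. Each cut between them is crossed an even number of times, hence at least twice. This uses up all the hops, so only bonds along the row contribute.

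On the chain we take the hopping amplitude to be $+1$, since its sign does not affect even degrees. On the range of $P$ we have $K=T_+T_-$ and $Q=R-\frac12\{T_0,K\}$, with $R=T_+T_0T_-$. Direct application of the hops gives

$$\begin{gathered}T_0|03\rangle=|02\rangle,\quad T_0|02\rangle=|01\rangle+|03\rangle,\quad T_0|01\rangle=|02\rangle-|10\rangle,\quad T_0|10\rangle=-|01\rangle,\quad T_0|13\rangle=|12\rangle,\\K|01\rangle=0,\quad K|02\rangle=2|02\rangle+2|12\rangle-|10\rangle-|20\rangle,\quad K|03\rangle=2|03\rangle+2|13\rangle,\\R|01\rangle=0,\quad\langle02|R|03\rangle=2,\quad\langle10|R|03\rangle=-1.\end{gathered}$$

Hence $Q_{02,01}=-\frac32$, $Q_{02,03}=0$ and $Q_{10,03}=-\frac12$. The four elements in Eq. (S11) are $2(5-2)$, $2(2-2)$, $2(8-8)$ and $2(Q_{02,01}-Q_{02,03}+Q_{10,03})$, as claimed.

Now take $O$ to be the projector on $|02\rangle$ or on $|03\rangle$, and expand $e^{-\beta T_0}$. Diagonal elements with an odd number of hops vanish on a bipartite lattice. In the limit $\epsilon\to0$ we obtain:

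| $O$ projects on | $Z\langle[O,[T_0,K]]\rangle_*$ | $Z\langle[O,[T_0,Q]]\rangle_*$ | $Z\langle[[O,K],K]\rangle_*$ |
|---|---|---|---|
| $\lvert02\rangle$ | $6\beta+O(\beta^3)$ | $O(\beta^2)$ | $O(\beta^2)$ |
| $\lvert03\rangle$ | $O(\beta^3)$ | $-2\beta^2+O(\beta^4)$ | $O(\beta^4)$ |

*The lower bounds.* The operators $T_-P$ and $[T_0,T_-]P$ are linearly independent: both are nonzero, and only the second moves the $\downarrow$ atom of $|01\rangle$ to site 2. In this sector, $(1-P)e^{-\Sigma(\tau)}P=-LP+O(\epsilon^3)$. The test state has full rank on the range of $P$. Hence the square root of the probability of finding $D=0$ after the ramp is at least

$$c'\big(\epsilon|z(\tau)|+\epsilon^2|w(\tau)|\big)-O(\epsilon^3)\tag{S12}$$

for some $c'>0$. The ideal value of this probability is $O(\epsilon^\nu)$.

Suppose that along some sequence $\epsilon\to0$ there are ramps with $\Delta=o(\epsilon^4)$ for all snapshot observables. Equation (S12) forces $z(\tau)=o(\epsilon)$ and $L=o(\epsilon^2)$. The numbers $\Gamma$, $I$ and $\mathcal A$ are bounded in terms of $\tau_{\max}$. Equation (S6) with the first row of the table gives $\limsup|\Gamma|/\epsilon=O(\beta)$. With the second row it then gives

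$$Z\Delta/\epsilon^4=2I\beta^2+O(\beta^3)+o(1).$$

For small fixed $\beta$, Eq. (S10) keeps the right side away from zero. This is a contradiction.

Suppose next that monotone ramps achieve $\Delta=o(\epsilon^3)$. Equation (S12) forces $z(\tau)=o(1)$ and $L=o(\epsilon^{3/2})$. The first row of the table gives $Z\Delta/\epsilon^3=-\Gamma[6\beta+O(\beta^3)]+o(1)$, which contradicts Eq. (S9). ∎

### E. Construction of the echo (Result 3)

Treat $Y_0=-i\epsilon T_0$, $Y_1=-i\epsilon(T_++T_-)$ and $Y_2=\epsilon(T_--T_+)$ as free generators of a real Lie algebra $\mathfrak g$, with all brackets of degree above $n$ set to zero. The group $\exp\mathfrak g$ is finite dimensional and contains $e^S$. By Lemma 1, two pulses that give the same group element agree on local observables up to $O(\epsilon^{n+1})$, on every lattice.

At phase $\varphi$ we have $-iH_I=Y(\varphi)\equiv Y_0+Y_1\cos\varphi+Y_2\sin\varphi$. Call a product $\prod_je^{s_jY(\varphi_j)}$ with all $s_j>0$ a *polygon*. It describes intervals of free tunneling separated by kicks $e^{i\theta D}$ with $0\le\theta<2\pi$. An initial and a final kick make the total phase a multiple of $2\pi$, so that $W=W_I$.

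A polygon is *regular* if its derivative with respect to the lengths $s_j$ has rank $\dim\mathfrak g$. Regularity is preserved by multiplication with other polygons, and by three further operations:

- the rotations $R_\theta$, which shift all $\varphi_j$ by $\theta$;
- the dilations $\delta_\lambda$ with $\lambda>0$, which multiply degree $k$ by $\lambda^k$;
- reversal of the order of the factors, $q\mapsto q^{\rm rev}=Cq^{-1}C$.

*Step 1: a regular polygon exists* (cf. Ref. [12]). Take a polygon $q$ of maximal rank, and let $V$ be the span of the vectors $(\partial q/\partial s_j)q^{-1}$. For any polygon $g$, the corresponding span for $e^{sY(\varphi)}gq$ contains both $Y(\varphi)$ and $\mathrm{Ad}_{e^{sY(\varphi)}g}V$. By maximality it equals the latter space. Hence $\mathrm{Ad}_{g^{-1}}Y(\varphi)\in V$ for all $g$ and $\varphi$. Differentiating with respect to the lengths of $g$ at zero shows that $V$ contains all nested brackets of the $Y(\varphi)$. These span $\mathfrak g$, so $q$ is regular.

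*Step 2: make it conserve $D$* (cf. Refs. [13,14]). Suppose $\log q$ conserves $D$ below degree $k$. Replace $q$ by $\prod_{j=0}^{n}R_{2\pi j/(n+1)}(q)$. Commutators of lower-degree terms still conserve $D$. A degree-$k$ term that changes $D$ by $m$, with $0<|m|\le n$, is multiplied by $\sum_je^{-2\pi ijm/(n+1)}=0$. After at most $n$ such replacements, $q$ is a regular polygon that commutes with $D$.

*Step 3: include the dressing.* By regularity, every group element near $q$ is also a regular polygon. Since $\delta_{1/\lambda}(e^S)\to1$ as $\lambda\to\infty$, this applies to $q\,\delta_{1/\lambda}(e^S)$ for large $\lambda$. Apply $\delta_\lambda$, and rename $\delta_\lambda(q)$ as $q$. Then $qe^S$ and $q^{\rm rev}$ are both regular polygons, and $q$ commutes with $D$. They form the two parts of the pulse.

*Step 4: remove the kicks.* Replace each kick $\theta$ by $u=\theta/\eta$ for a time $\eta$, with tunneling left on. The resulting group element is smooth in $\eta$ and in the $s_j$, and at $\eta=0$ it is the original polygon. By regularity and the implicit function theorem, for small $\eta>0$ the lengths can be readjusted to give exactly the same group element. Both parts are now bounded, piecewise constant pulses with $u\ge0$. None of these steps depends on $\epsilon$ or on the lattice.

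*With the imprint.* Through degree $n$, the propagator is

$$q^{\rm rev}\,C\,qe^S=Cq^{-1}C\,C\,qe^S=Ce^S.$$

Since $C$ commutes with $O$, Lemma 1 gives $\|W^\dagger OW-e^{-S}Oe^S\|=O(\epsilon^{n+1})$. This proves (b).

*Without the imprint.* The propagator is $Me^S$, with $M=Cq^{-1}Cq$. On any lattice, $q$ conserves $N$ and $D$ and thus preserves the singlon-free subspace. There $C=1$, so $M=1$ on that subspace through degree $n$.

Apply this on the region $X$ of sites within distance $n$ of the support of $O$. The coefficients $O_k$ of $M^\dagger OM$ then satisfy $P_XO_kP_X=0$ for $1\le k\le n$. In the paired gas, Lemma 3 with $\nu\ge2n$ gives

$$\Delta=\sum_{k=1}^n\epsilon^k\langle O_k\rangle_*+O(\epsilon^{n+1})=O(\epsilon^{n+1}).$$

This proves (a). ∎
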